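\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\title{A short hardness proof for well-balanced orientations with upper bounds on the out-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch and Szigeti proved that it is NP-complete to decide whether a graph has a well-balanced orientation obeying given upper bounds on the out-degrees, and that the same holds for best-balanced orientations. We give a short proof of both results, in which one counting identity replaces their forcing gadget and their normalization of orientations. For well-balanced orientations, the proof shows that a bound on a single vertex already makes the problem hard.
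\end{abstract}

\section{Introduction}

This note gives a simpler proof of two hardness results on graph orientations with connectivity and degree constraints. The notation is explained in Section \ref{prel}.
\medskip

Robbins \cite{r39} showed that every 2-edge-connected graph can be oriented so that it becomes strongly connected. Nash-Williams \cite{nw60} extended this to local connectivities. An orientation $\vec{G}$ of a graph $G$ is {\it well-balanced} if $\lambda_{\vec{G}}(s,t)\geq \lfloor \lambda_G(s,t)/2\rfloor$ for every ordered pair of distinct vertices $s,t$. It is {\it best-balanced} if, moreover, the in-degree and the out-degree of each vertex differ by at most one.

\begin{Theorem}[\cite{nw60}]\label{nw}
Best-balanced orientations exist for all graphs.
\end{Theorem}

It is natural to ask which side constraints can be added to Theorem \ref{nw}. For global arc-connectivity, bounds on the out-degrees can be handled in polynomial time by a result of Frank \cite{f80}. For well-balanced and best-balanced orientations, however, Bern\'ath et al.\ \cite{bikks} showed that prescribing both lower and upper bounds gives NP-complete problems. The case of upper bounds alone, raised for best-balanced orientations in \cite{bikks} and by Frank \cite{book}, leads to the two problems below.
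\medskip

\noindent {\bf Upper-bounded well-balanced orientation (UBWBO):}
\smallskip

\noindent Input: A graph $G$ with bounds $\ell:V(G)\rightarrow \mathbb{Z}_{\geq 0}$.

\noindent Question: Does $G$ have a well-balanced orientation in which each vertex $s$ has out-degree at most $\ell(s)$?
\medskip

\noindent {\bf Upper-bounded best-balanced orientation (UBBBO):}
\smallskip

\noindent Input: A graph $G$ with bounds $\ell:V(G)\rightarrow \mathbb{Z}_{\geq 0}$.

\noindent Question: Does $G$ have a best-balanced orientation in which each vertex $s$ has out-degree at most $\ell(s)$?
\medskip

Their complexity was determined by H\"orsch and Szigeti \cite{hs}, whose construction was later also used in \cite{h23}. We reprove the two theorems of \cite{hs}. The restriction to a single vertex in the first one is a by-product of the new proof.

\begin{Theorem}\label{well}
UBWBO is NP-complete, even if $\ell(s)=d_G(s)$ for all vertices $s$ but one.
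\end{Theorem}

\begin{Theorem}\label{best}
The problem UBBBO is NP-complete as well.
\end{Theorem}

Like \cite{bikks} and \cite{hs}, we reduce from Vertex Cover, and our graph is a stripped-down version of the one in \cite{hs}. We take from that paper the root $a$ whose out-degree measures the size of the cover, the two paths for each vertex, the two vertices of degrees 4 and 6 for each edge, and the cut that tests whether an edge is covered. The idea of attaching leaves to $a$ in the best-balanced case is also from \cite{hs}.

The proofs differ in how a vertex cover is recovered from an orientation. The graph in \cite{hs} has a second vertex of large degree and four further vertices, each with an out-degree bound, for every edge of the input graph. With their help, two rounds of reversals of eulerian subgraphs bring any feasible orientation into a normal form, called convenient, and the well-balanced convenient orientations are characterized. We show that none of this is needed. We merge the extra vertices into $a$ and never determine the direction of any edge. Instead, the cover is read off from the in-degrees of the vertex gadgets, by means of the identity (\ref{count}), which holds in every well-balanced orientation.
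\medskip

Section \ref{prel} fixes the notation and lists the tools. Theorems \ref{well} and \ref{best} are proved in Section \ref{redu}.

\section{Preliminaries}\label{prel}

Our terminology is set out in Section \ref{defin}. The three facts that the reduction relies on follow in Section \ref{tools}.

\subsection{Definitions}\label{defin}

Graphs may have parallel edges but no loops. We explain in Section \ref{conc} how to avoid parallel edges.

Let $\vec{G}$ be an orientation of a graph $G$ and let $R\subseteq V(G)$. We write $d_G(R)$ for the number of edges with exactly one end in $R$, and $d^-_{\vec{G}}(R)$ and $d^+_{\vec{G}}(R)$ for the numbers of arcs entering and leaving $R$. A vertex $s$ is identified with the set $\{s\}$. For distinct vertices $s$ and $t$, the numbers $\lambda_G(s,t)$ and $\lambda_{\vec{G}}(s,t)$ are the minima of $d_G(R)$ and $d^-_{\vec{G}}(R)$, respectively, over all sets $R$ containing $t$ but not $s$.

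A vertex $s$ is {\it smooth} in $\vec{G}$ if $|d^+_{\vec{G}}(s)-d^-_{\vec{G}}(s)|\leq 1$. The orientation is {\it $\ell$-bounded} if $d^+_{\vec{G}}(s)\leq \ell(s)$ for every vertex $s$. A {\it vertex cover} of a graph is a set of vertices meeting all its edges.
\medskip

\noindent {\bf Vertex Cover (VC):}
\smallskip

\noindent Input: A simple graph $H$ without isolated vertices and an integer $k$ with $1\leq k\leq |V(H)|$.

\noindent Question: Does $H$ have a vertex cover with at most $k$ elements?

\subsection{Preliminary results}\label{tools}

We use two classical theorems without proof. The first is due to Karp. Our assumptions on $H$ and $k$ are harmless, since isolated vertices can be deleted and $k$ can then be replaced by $\min\{k,|V(H)|\}$.

\begin{Theorem}[\cite{karp}]\label{vc}
VC is NP-complete.
\end{Theorem}

The second is Menger's theorem, which we apply without further mention.

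\begin{Theorem}[\cite{men}]
For distinct vertices $s,t$ of a graph $G$ with an orientation $\vec{G}$, the largest number of edge-disjoint $st$-paths in $G$ equals $\lambda_G(s,t)$, and the largest number of arc-disjoint directed $st$-paths in $\vec{G}$ equals $\lambda_{\vec{G}}(s,t)$.
\end{Theorem}

The last tool is an easy observation that is also used in \cite{hs}. We include its proof.

\begin{Proposition}\label{root}
Suppose that an orientation $\vec{G}$ of a graph $G$ and a vertex $a$ satisfy
\begin{equation}\label{rooted}
\min\{\lambda_{\vec{G}}(a,s),\lambda_{\vec{G}}(s,a)\}\geq \lfloor d_G(s)/2\rfloor \qquad\text{for all } s\in V(G)-a.
\end{equation}
Then $\vec{G}$ is well-balanced and every vertex other than $a$ is smooth.
\end{Proposition}

\begin{proof}
Let $R$ contain a vertex $t$ and miss a vertex $s$. If $a\in R$, then $d^-_{\vec{G}}(R)\geq\lambda_{\vec{G}}(s,a)\geq\lfloor d_G(s)/2\rfloor$. Otherwise $d^-_{\vec{G}}(R)\geq\lambda_{\vec{G}}(a,t)\geq\lfloor d_G(t)/2\rfloor$. Both bounds are at least $\lfloor\lambda_G(s,t)/2\rfloor$, which proves the first claim. The second holds because, by (\ref{rooted}), the in-degree and the out-degree of each $s\neq a$ are both at least $\lfloor d_G(s)/2\rfloor$.
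\end{proof}

\section{The reduction}\label{redu}

Fix an instance $(H,k)$ of VC, and let $n=|V(H)|$ and $m=|E(H)|$. In Section \ref{def}, we build a graph $G$ with a special vertex $a$. Sections \ref{toor} and \ref{tocov} show that the least out-degree of $a$ in a well-balanced orientation of $G$ is $n$ plus the least size of a vertex cover of $H$. Section \ref{bbo} deals with best-balanced orientations, and Section \ref{conc} deduces the theorems.

\subsection{The construction}\label{def}

Start with a vertex $a$. For each $v\in V(H)$, create two vertices $p^v_e$ and $q^v_e$ for every edge $e$ of $H$ incident to $v$. Add a path $P^v$ that starts at $a$ and runs through the vertices $p^v_e$ in any order, and likewise a path $Q^v$ from $a$ through the vertices $q^v_e$. Join the last vertices of $P^v$ and $Q^v$ by an edge. This closes a cycle $C^v$ through $a$, and we put $S^v=V(C^v)-a$.

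For each edge $e=uv$ of $H$, create two vertices $x_e$ and $y_e$. Join $a$ to $x_e$ by one edge and to $y_e$ by three parallel edges. Finally, add the five {\it inner edges} of $e$:
\begin{equation}\label{inner}
q^u_ex_e,\qquad q^v_ex_e,\qquad x_ey_e,\qquad p^u_ey_e,\qquad p^v_ey_e.
\end{equation}
The resulting graph is $G$; see Figure \ref{fig}. The vertices of the sets $S^v$ have degree 3, and
\[
d_G(x_e)=4,\qquad d_G(y_e)=6,\qquad d_G(a)=2n+4m.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.95,
  dot/.style={circle,fill,inner sep=1.6pt},
  hub/.style={rectangle,draw,inner sep=3pt}]
\foreach \r/\h/\s in {u/1.4/0.55,v/-1.4/-0.55}{
  \node[hub] (\r0) at (0,\h) {$a$};
  \node[hub] (\r7) at (10.5,\h) {$a$};
  \foreach \i in {1,...,6}{\node[dot] (\r\i) at (1.5*\i,\h) {};}
  \foreach \i in {1,3,4,6}{\draw[->,gray] (\r\i) -- ++(0,\s);}
  \foreach \i/\j in {0/1,1/2,2/3,3/4}{\draw[->,thick] (\r\i) -- (\r\j);}
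}
\foreach \i/\j in {4/5,5/6,6/7}{
  \draw[->,thick] (u\j) -- (u\i);
  \draw[->,thick] (v\i) -- (v\j);
}
\node[hub] (al) at (0,0) {$a$};
\node[hub] (ar) at (10.5,0) {$a$};
\node[dot,label=above right:$x_e$] (x) at (3,0) {};
\node[dot,label=above left:$y_e$] (y) at (7.5,0) {};
\draw[->] (u2) -- (x); \draw[->] (v2) -- (x);
\draw[->] (u5) -- (y); \draw[->] (v5) -- (y);
\draw[->] (x) -- (y); \draw[->] (x) -- (al);
\draw[->] (y) -- (ar);
\draw[->] (y) to[bend left=22] (ar);
\draw[->] (y) to[bend right=22] (ar);
\node at (3,1.8) {$q^u_e$}; \node at (7.5,1.8) {$p^u_e$};
\node at (3,-1.8) {$q^v_e$}; \node at (7.5,-1.8) {$p^v_e$};
\node at (-0.8,1.4) {$C^u$}; \node at (-0.8,-1.4) {$C^v$};
\end{tikzpicture}
\caption{The part of $G$ that belongs to an edge $e=uv$ whose ends have degree 3 in $H$. All squares represent the same vertex $a$. The gray arcs lead to the vertices $x_f$ and $y_f$ of other edges $f$. The orientation is that of Lemma \ref{covtoor} with $u\in U$ and $v\notin U$.}\label{fig}
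\end{figure}

For an end $v$ of $e$, let $P^v_e$ be the path that follows $P^v$ from $a$ to $p^v_e$ and then steps to $y_e$. Similarly, let $Q^v_e$ follow $Q^v$ from $a$ to $q^v_e$ and then step to $x_e$.

\begin{Proposition}\label{conn}
Every edge $e=uv$ of $H$ satisfies $\lambda_G(a,x_e)=4$ and $\lambda_G(a,y_e)=6$.
\end{Proposition}

\begin{proof}
The degrees give the upper bounds. The four $ax_e$-paths $Q^u_e$, $Q^v_e$, $ay_ex_e$ and $ax_e$ are edge-disjoint. So are the six $ay_e$-paths given by $P^u_e$, $P^v_e$, $ax_ey_e$ and the three edges $ay_e$.
\end{proof}

\subsection{From vertex cover to orientation}\label{toor}

In the first direction, each vertex of the cover costs one additional arc leaving $a$.

\begin{Lemma}\label{covtoor}
For every vertex cover $U$ of $H$, there is a well-balanced orientation $\vec{G}$ of $G$ in which $d^+_{\vec{G}}(a)=n+|U|$ and every vertex other than $a$ is smooth.
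\end{Lemma}

\begin{proof}
Orient each $C^v$ as a directed cycle that leaves $a$ along $Q^v$. Then, for each $v\in U$, reverse $P^v$, so that it also points away from $a$. Orient each inner edge from its first to its second end as listed in (\ref{inner}), and orient all edges $ax_e$ and $ay_e$ towards $a$. The resulting orientation $\vec{G}$ has $d^+_{\vec{G}}(a)=n+|U|$. Whether or not $v\in U$, every vertex of $S^v$ can be reached from $a$ inside $C^v$.

By Proposition \ref{root}, it remains to check (\ref{rooted}). Let $e=uv$ be an edge of $H$, with its ends named so that $u\in U$.
\begin{itemize}
\item Each of $p^u_e,q^u_e,p^v_e,q^v_e$ can be reached from $a$, and reaches $a$ through $x_e$ or $y_e$.
\item The vertex $x_e$ is reached from $a$ by $Q^u_e$ and $Q^v_e$. It reaches $a$ by $x_ea$ and $x_ey_ea$.
\item The vertex $y_e$ is reached from $a$ by $P^u_e$, by $Q^u_e$ followed by $x_ey_e$, and by a directed $ap^v_e$-path in $C^v$ followed by $p^v_ey_e$. It reaches $a$ by three parallel arcs.
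\end{itemize}
In each case, the paths listed for the same ordered pair of vertices are arc-disjoint, so (\ref{rooted}) holds.
\end{proof}

\subsection{From orientation to vertex cover}\label{tocov}

The converse rests on a cancellation: the in-degrees of $x_e$ and $y_e$ add up to five, which is also the number of inner edges of $e$.

\begin{Lemma}\label{ortocov}
For every well-balanced orientation $\vec{G}$ of $G$, there is a vertex cover $U$ of $H$ with $n+|U|\leq d^+_{\vec{G}}(a)$.
\end{Lemma}

\begin{proof}
For $v\in V(H)$, put $r(v)=d^-_{\vec{G}}(S^v)$. Any $s\in S^v$ lies on a cycle with $a$, so $\lambda_G(a,s)\geq 2$ and hence $r(v)\geq\lambda_{\vec{G}}(a,s)\geq 1$. By Proposition \ref{conn}, at least two arcs enter and at least two arcs leave each $x_e$. As $x_e$ has degree 4, this gives $d^-_{\vec{G}}(x_e)=2$. In the same way, $d^-_{\vec{G}}(y_e)=3$.

For a subgraph $F$ of $H$, consider the sets $S^v$ with $v\in V(F)$ and the singletons $\{x_e\}$ and $\{y_e\}$ with $e\in E(F)$. Let $R_F$ be the union of these disjoint parts. The edges of $G$ between different parts are exactly the $5|E(F)|$ inner edges of the edges of $F$. The sum of the in-degrees of the parts counts each of these edges once, however it is oriented, and apart from them it counts exactly the arcs entering $R_F$. Therefore
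\begin{equation}\label{count}
d^-_{\vec{G}}(R_F)=\sum_{v\in V(F)}r(v)+(2+3-5)|E(F)|=\sum_{v\in V(F)}r(v).
\end{equation}

First let $F$ consist of a single edge $e=uv$ and its ends. As $R_F$ contains $y_e$ but not $a$, we get $r(u)+r(v)\geq\lambda_{\vec{G}}(a,y_e)\geq 3$ from (\ref{count}) and Proposition \ref{conn}. Thus $U=\{v\in V(H): r(v)\geq 2\}$ is a vertex cover of $H$.

Now let $F=H$. Then $R_F=V(G)-a$, and (\ref{count}) gives $d^+_{\vec{G}}(a)=\sum_{v\in V(H)}r(v)\geq n+|U|$.
\end{proof}

\subsection{Best-balanced orientations}\label{bbo}

In the orientation of Lemma \ref{covtoor}, only $a$ can fail to be smooth, and we repair this with leaves. As $H$ has no isolated vertices, we have $k\leq n\leq 2m$. Form $G'$ from $G$ by attaching a set $W$ of $4m-2k$ new vertices to $a$, each by a single edge. Then
\begin{equation}\label{deg}
d_{G'}(a)=2n+4m+|W|=2(n+k+|W|).
\end{equation}
Put $\ell'(w)=0$ for $w\in W$ and $\ell'(s)=d_{G'}(s)$ for $s\in V(G)$.

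\begin{Lemma}\label{bestlem}
The graph $G'$ has an $\ell'$-bounded, best-balanced orientation if and only if $H$ has a vertex cover of size at most $k$.
\end{Lemma}

\begin{proof}
The $\ell'$-bounded orientations $\vec{G'}$ of $G'$ are those obtained from an orientation $\vec{G}$ of $G$ by directing the new edges away from $a$. No path between two vertices of $G$ meets $W$, and $\lfloor\lambda_{G'}(s,t)/2\rfloor=0$ if $s$ or $t$ is in $W$. Hence $\vec{G'}$ is well-balanced if and only if $\vec{G}$ is. The vertices of $W$ are always smooth, and by (\ref{deg}), the vertex $a$ is smooth in $\vec{G'}$ if and only if $d^+_{\vec{G}}(a)=n+k$.

Thus $\vec{G'}$ is best-balanced if and only if $\vec{G}$ is well-balanced, $d^+_{\vec{G}}(a)=n+k$, and all other vertices of $\vec{G}$ are smooth. By Lemma \ref{ortocov}, such an orientation $\vec{G}$ yields a vertex cover of size at most $k$. Conversely, a vertex cover of size at most $k$ extends to one of size exactly $k$, and Lemma \ref{covtoor} then provides such an orientation.
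\end{proof}

\subsection{Conclusion}\label{conc}

Both problems belong to NP, because local connectivities can be computed by maximum flow algorithms. Put $\ell(a)=n+k$ and $\ell(s)=d_G(s)$ for all $s\in V(G)-a$. By Lemmas \ref{covtoor} and \ref{ortocov}, the instance $(G,\ell)$ of UBWBO has the same answer as the instance $(H,k)$ of VC. By Lemma \ref{bestlem}, so does the instance $(G',\ell')$ of UBBBO. Both instances can be built in polynomial time, so Theorem \ref{vc} implies Theorems \ref{well} and \ref{best}. \qed
\medskip

The theorems also hold for simple graphs. To see this, subdivide every edge $ay_e$ of $G$ or $G'$ by a new vertex with the trivial bound 2. Each new vertex lies on a cycle, so it has in-degree and out-degree 1 in every well-balanced orientation. Hence we need only consider orientations that arise by subdividing arcs, an operation that changes neither the degrees of the old vertices nor the connectivities between them. A pair involving a new vertex requires at most one directed path in each direction, and none if its other member is in $W$. These paths exist because $G$ is 2-edge-connected, so that its well-balanced orientations are strongly connected and remain so after subdivision.

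\end{document}
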